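\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Generator subalgebras of free quantum groups]{Maximal amenability of the generator subalgebras of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $N\geq 3$, each standard generator of the free orthogonal quantum group $O_N^+$ generates a maximal amenable subalgebra of $L^\infty(O_N^+)$. This subalgebra contains every amenable subalgebra which meets it diffusely, and its orthogonal complement is a coarse bimodule. We give an application to $U_N^+$.
\end{abstract}

\maketitle

\section*{Introduction}

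Maximal amenable subalgebras of a II$_1$ factor exist by Zorn's lemma, but concrete ones are hard to recognize. The first abelian example is due to Popa (\cite{po}): it is the algebra $A$ generated by one of the generators of a free group factor. Houdayer (\cite{ho}) proved that this algebra is even absorbing, in the following sense:
$$B\mbox{ amenable},\quad B\cap A\mbox{ diffuse}\quad\Longrightarrow\quad B\subset A.$$

The same question can be asked for the generators $u_{ij}$ of Wang's quantum group $O_N^+$ (\cite{wa}). For $N\geq 3$ the algebra $M=L^\infty(O_N^+)$ is a non-amenable II$_1$ factor (\cite{vv}). It is strongly $1$-bounded, hence not a free group factor (\cite{bv}), and free product arguments are not available.

Earlier work concerns the radial subalgebra, generated by $\sum_iu_{ii}$. Freslon and Vergnioux proved that it is maximal abelian (\cite{fv}), and Vergnioux and Wang proved that it is maximal amenable for $N$ large enough (\cite{vw}), in analogy with \cite{cfrw}. For a single generator $u_{ij}$, the law was computed by Banica, Collins and Zinn-Justin (\cite{bcz}). As far as we know, it has remained open whether $W^*(u_{ij})$ is maximal amenable, and even whether it is maximal abelian. A related result, for $q$-Gaussian algebras with $|q|$ small, is in \cite{psw}.

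We settle this question for all $N\geq 3$: \emph{the algebra $A=W^*(u_{ij})$ is absorbing, hence maximal amenable and maximal abelian.} The range of $N$ is optimal, because $L^\infty(O_2^+)$ is amenable. Two known tools are used.

I. The Haar state of $O_N^+$ is described by Temperley-Lieb diagrams (\cite{ba1}, \cite{bc}). With Wenzl's recursion (\cite{we}), this expresses the $u_{ij}$ in terms of creation operators, of the kind studied by Habbestad and Neshveyev (\cite{hn}).

II. An amenable subalgebra has a central state, and one can try to locate the support of this state. This method is due to Boutonnet and Carderi (\cite{boc}), and was developed for free products by Ozawa (\cite{oz}) and by Boutonnet and Houdayer (\cite{boh}).

The new ingredient is a formula which connects them. We construct a decreasing sequence of projections $Q_K$ on $L^2(M)$, supporting the relevant central states, such that
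$$\|Q_K(x-E_A(x))Q_K\|\to 0$$
exponentially fast, for any polynomial $x$ in the generators. The idea is that under compression a creation operator can be reflected into an annihilation operator, at either end of a word. A reflection at the left end, followed by one at the right end, gives back the same word, with a coefficient of modulus less than $1$, up to shifts and shorter words.

The formula also shows that $L^2(M)\ominus L^2(A)$ is a coarse bimodule. In addition, we get a family of maximal amenable subalgebras indexed by two real projective spaces, no two of which are unitarily conjugate.

Sections 1 and 2 fix the notation and describe the action of the generators on $L^2(M)$. The projections $Q_K$ are constructed in 3, and the compression formula is proved in 4 and 5. It is applied to amenable subalgebras in 6, to bimodules in 7, and to $U_N^+$ in 8.

\section{The free orthogonal factor}

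We fix $N\geq 3$, and we define $q\in(0,1/2)$ by $q+q^{-1}=N$. All subalgebras are unital.

\begin{definition}
${\mathcal P}$ is the universal $*$-algebra generated by the self-adjoint entries of an $N\times N$ matrix $u$ satisfying $uu^t=u^tu=1$. Its elements are called polynomials.
\end{definition}

This is the Hopf algebra of $O_N^+$. Its Haar state $\tau$ is a faithful trace. We denote by $M$ the von Neumann algebra generated by ${\mathcal P}$ in the GNS representation, and by $\Omega\in L^2(M)$ the cyclic vector.

Let $V={\mathbb C}^N$, with standard basis $\varepsilon_i$, and let $\cap=\sum_i\varepsilon_i\otimes\varepsilon_i$. A Temperley-Lieb map is a linear combination of composites of the maps $1\otimes\cap\otimes 1$ and their transposes. Let $H_k\subset V^{\otimes k}$ be the space of tensors killed by all contractions of two adjacent legs. The orthogonal projection $p_k$ onto $H_k$ is the Jones-Wenzl projection. It is a Temperley-Lieb map, with real entries.

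The dimensions $d_k=\dim H_k$ satisfy $d_{k+1}=Nd_k-d_{k-1}$, with $d_{-1}=0$ and $d_0=1$. We put $q_k=d_{k-1}/d_k$. Then $q_{k+1}=1/(N-q_k)$, so that $q-q_{k+1}=qq_{k+1}(q-q_k)$, and by induction
\begin{equation}\label{qk}
0\leq q-q_k\leq q^{2k+1}.
\end{equation}

For $k\geq 1$, Wenzl's recursion (\cite{we}) reads
\begin{equation}\label{wenzl}
1\otimes p_k=p_{k+1}+q_k\,w_kw_k^t,\qquad w_k=(1\otimes p_k)(\cap\otimes 1^{\otimes (k-1)}).
\end{equation}

For $\xi,\eta\in V^{\otimes k}$ we use the notation
$$\Lambda(\xi,\eta)=\sum_{i,j}\xi_{i_1\ldots i_k}\,\eta_{j_1\ldots j_k}\,u_{i_1j_1}\ldots u_{i_kj_k}.$$

The next statement combines Banica's description of the representations of $O_N^+$ (\cite{ba1}, see also \cite[Theorem 3.1]{bc}) with Woronowicz's orthogonality relations (\cite{wo}).

\begin{theorem}\label{pw}
We have $\Lambda(T\xi,\eta)=\Lambda(\xi,T^t\eta)$ for any Temperley-Lieb map $T$. The maps $\xi\otimes\eta\mapsto\sqrt{d_k}\,\Lambda(\xi,\eta)\Omega$ define a unitary
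$${\mathcal H}=\bigoplus_{k\geq 0}H_k\otimes H_k\longrightarrow L^2(M)$$
which takes the algebraic direct sum onto ${\mathcal P}\Omega$.
\end{theorem}

From now on we identify $L^2(M)$ with ${\mathcal H}$. Vectors of $H_k$, or of $H_k\otimes H_k$, are said to have degree $k$.

\begin{definition}
For unit vectors $e,f\in{\mathbb R}^N$ we put
$$u_{ef}=\sum_{i,j}e_if_ju_{ij},\qquad A_{ef}=W^*(u_{ef}).$$
The algebras $A_{ef}$ are called generator subalgebras of $M$.
\end{definition}

With $e=\varepsilon_i$ and $f=\varepsilon_j$ we obtain $W^*(u_{ij})$. The algebra $A_{ef}$ depends only on the lines ${\mathbb R}e$ and ${\mathbb R}f$. For $g,h\in O(N)$ the translation $u\mapsto g^tuh$ preserves $\tau$, so it extends to an automorphism of $M$, which maps $u_{ef}$ to $u_{ge,hf}$. In particular all the $u_{ef}$ have the same law $\mu$. We need the following result from \cite{bcz}.

\begin{theorem}\label{law}
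The measure $\mu$ has no atoms, and its support is $[-2\alpha,2\alpha]$, where $\alpha=(N+2)^{-1/2}$.
\end{theorem}

\section{Multiplication formula}

In this section we write left multiplication by $u_{ij}$ in terms of operators on the Hilbert space ${\mathcal F}=\bigoplus_kH_k$. Note that ${\mathcal H}\subset{\mathcal F}\otimes{\mathcal F}$.

\begin{definition}
The creation operators on ${\mathcal F}$ are given by
$$s_i\xi=p_{k+1}(\varepsilon_i\otimes\xi),\qquad\xi\in H_k.$$
For a unit vector $e\in{\mathbb R}^N$ we put $s_e=\sum_ie_is_i$.
\end{definition}

These operators are contractions. Since $H_{k+1}\subset V\otimes H_k$, the adjoint $s_i^*$ simply pairs the first leg of a tensor with $\varepsilon_i$. We denote by $D$ the operator, on ${\mathcal F}$ or on ${\mathcal H}$, which multiplies vectors of degree $k$ by $q_k$.

The first formula below is one of the relations in \cite{hn}.

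\begin{proposition}\label{mult}
We have, on ${\mathcal F}$ and on ${\mathcal H}$ respectively,
\begin{align}
s_i^*s_j&=\delta_{ij}-Ds_is_j^*,\label{rel}\\
u_{ij}&=D^{1/2}(s_i\otimes s_j)+(s_i^*\otimes s_j^*)D^{1/2}.\label{u}
\end{align}
\end{proposition}

\begin{proof}
Both formulae are clear in degree $0$. Let $\xi,\eta\in H_k$ with $k\geq 1$. We have $w_k^t(\varepsilon_j\otimes\xi)=s_j^*\xi$, so \eqref{wenzl} gives
$$\varepsilon_j\otimes\xi=s_j\xi+q_kw_ks_j^*\xi=s_j\xi+q_k\sum_i\varepsilon_i\otimes s_is_j^*\xi.$$
Pairing the first leg with $\varepsilon_i$ gives \eqref{rel}. By \eqref{wenzl} and theorem \ref{pw} we also have
$$u_{ij}\Lambda(\xi,\eta)=\Lambda(\varepsilon_i\otimes\xi,\varepsilon_j\otimes\eta)=\Lambda(s_i\xi,s_j\eta)+q_k\Lambda(s_i^*\xi,s_j^*\eta).$$
After normalisation the two coefficients become $\sqrt{d_k/d_{k+1}}=\sqrt{q_{k+1}}$ and $q_k\sqrt{d_k/d_{k-1}}=\sqrt{q_k}$. This is \eqref{u}.
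\end{proof}

The order of the indices in \eqref{rel} will be important. The star moves one step to the right, while $i$ and $j$ stay in place.

\section{Jacobi matrices}

Here we decompose ${\mathcal H}$ under the action of $u_{ef}$. We begin with one leg.

By \eqref{rel} we have $s_e^*s_e=1-Ds_es_e^*\geq 1-q$. Thus the polar part $U_e$ of $s_e$ is an isometry, which raises degrees by $1$. We use the notations
$$P_K^e=U_e^KU_e^{*K},\qquad\beta=(1+q)^{-1/2}.$$
The projections $P_K^e$ decrease with $K$, preserve degrees, and vanish in degrees less than $K$. In particular
$${\mathcal F}=\bigoplus_{j\geq 0}U_e^j(\ker s_e^*).$$

\begin{lemma}\label{strings}
Define $b_{m,0}=0$ and $b_{m,j+1}=1-q_{m+j}b_{m,j}$. For $\xi\in H_m\cap\ker s_e^*$ we have
$$s_eU_e^j\xi=\sqrt{b_{m,j+1}}\;U_e^{j+1}\xi.$$
Moreover $1-q\leq b_{m,j}\leq 1$ and $|b_{m,j}-\beta^2|\leq 3q^j$ for $j\geq 1$. Consequently
\begin{equation}\label{polar}
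\|(s_e-\beta U_e)P_K^e\|+\|(s_e^*-\beta U_e^*)P_K^e\|=O(q^K).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{rel} we get by induction $s_e^*s_e^{j+1}\xi=b_{m,j+1}s_e^j\xi$. So $s_e^j\xi$ is an eigenvector of $|s_e|$, and the first formula follows. The bounds $1-q\leq b_{m,j}\leq 1$ are clear from the recursion. Since $\beta^2=1-q\beta^2$, formula \eqref{qk} gives
$$|b_{m,j+1}-\beta^2|\leq q\,|b_{m,j}-\beta^2|+q^{2j+1}.$$
Hence $q^{-j}|b_{m,j}-\beta^2|\leq 1+\sum_{l\geq 0}q^l\leq 3$. This estimate is uniform in $m$, which gives \eqref{polar}.
\end{proof}

Now fix $e,f$. We write $a=u_{ef}$ and $A=A_{ef}$, and we denote by $E$ the trace-preserving conditional expectation onto $A$.

\begin{definition}
The shift associated to $A$ is the isometry $W=U_e\otimes U_f$ of ${\mathcal H}$. The associated projections are
$$Q_K=W^KW^{*K}=(P_K^e\otimes P_K^f)|_{\mathcal H}.$$
\end{definition}

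Choose homogeneous orthonormal bases $\{\xi\}$ of $\ker s_e^*$ and $\{\eta\}$ of $\ker s_f^*$. The vectors $U_e^j\xi\otimes U_f^{j'}\eta$ whose two legs have the same degree form an orthonormal basis of ${\mathcal H}$. We call such a vector initial if $\min(j,j')=0$. The basis then consists of the vectors $W^n\zeta$, with $\zeta$ initial and $n\geq 0$.

\begin{proposition}\label{jacobi}
For any initial vector $\zeta$ we have
$$aW^n\zeta=\alpha_nW^{n+1}\zeta+\alpha_{n-1}W^{n-1}\zeta,$$
the last term being absent for $n=0$. The numbers $\alpha_n$ depend on $\zeta$, and satisfy
$$(1-q)N^{-1/2}\leq\alpha_n\leq 1,\qquad|\alpha_n-\alpha|\leq Cq^n,$$
where $C$ depends only on $N$.
\end{proposition}

\begin{proof}
Let $\zeta=U_e^j\xi\otimes U_f^{j'}\eta$, with $\xi,\eta,\zeta$ of degrees $m,m',k$. By \eqref{u} and lemma \ref{strings}, the formula holds with
$$\alpha_n^2=q_{k+n+1}\,b_{m,j+n+1}\,b_{m',j'+n+1}.$$
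The estimates follow from \eqref{qk}, lemma \ref{strings}, the bound $q_l\geq 1/N$ for $l\geq 1$, and the equality $q\beta^4=1/(N+2)$.
\end{proof}

Thus $W^n\zeta=\pi_n(a)\zeta$, where the $\pi_n$ are the orthonormal polynomials for the spectral measure $\mu_\zeta$ of $a$ at $\zeta$. With $\zeta=\Omega$ we see that the vectors $W^n\Omega$ form an orthonormal basis of $L^2(A)$. Since $W^n\Omega$ has degree $n$, we get
\begin{equation}\label{Epol}
E({\mathcal P})={\mathbb C}[a]\subset{\mathcal P}.
\end{equation}

The next result is a standard transfer matrix estimate. We include the proof because we need uniformity in $\zeta$.

\begin{proposition}\label{density}
There is a finite measure $\lambda$, equivalent to $\mu$, with the following property. For any compact interval $Z\subset(-2\alpha,2\alpha)$ there is a constant $C_Z$ such that
$$\|1_S(a)(Q_n-Q_{n+1})\|^2\leq C_Z\,\lambda(S)$$
for all $n\geq 0$ and all Borel sets $S\subset Z$.
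\end{proposition}

\begin{proof}
Fix an initial vector $\zeta$. All constants below depend only on $N$ and $Z$. For $n\geq 1$ the vectors $v_n=(\pi_n,\pi_{n-1})^t$ satisfy $v_{n+1}=T_nv_n$, where
$$T_n(x)=\begin{pmatrix}x/\alpha_n&-\alpha_{n-1}/\alpha_n\\ 1&0\end{pmatrix}=\begin{pmatrix}x/\alpha&-1\\ 1&0\end{pmatrix}+O(q^n).$$
For $x\in Z$ the matrix on the right is conjugate to a rotation. So it preserves a norm on ${\mathbb R}^2$, equivalent to the usual one uniformly in $x\in Z$. For this norm $\|T_n(x)^{\pm 1}\|\leq 1+O(q^n)$. Hence all products $T_n(x)\ldots T_m(x)$, and their inverses, are uniformly bounded. Since $v_1(x)=(x/\alpha_0,1)^t$, the product rule shows that for some $C$ we have on $Z$
$$C^{-1}\leq|v_n|\leq C,\qquad|v_n'|\leq Cn.$$

Let $I\subset Z$ be an interval of length $\delta$, with $0<\delta\leq 1/(2C^2)$. For $1\leq n\leq 1/(2C^2\delta)$ the function $v_n$ varies by at most $1/(2C)$ on $I$, so that
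$$\left|\int_Iv_n\,d\mu_\zeta\right|\geq\frac{\mu_\zeta(I)}{2C}.$$
There are at least $1/(4C^2\delta)$ such $n$. By Bessel's inequality for the function $1_I$, the squares of the left-hand sides have sum at most $2\mu_\zeta(I)$. This gives $\mu_\zeta(I)\leq 32C^4\delta$. So $\mu_\zeta$ has density at most $32C^4$ on $Z$, and for all $n\geq 0$ we get
$$\|1_S(a)W^n\zeta\|^2=\int_S\pi_n^2\,d\mu_\zeta\leq 32C^6\,|S|,$$
where $|S|$ is the Lebesgue measure. Different initial vectors generate orthogonal $a$-invariant subspaces, so the same bound holds for $\|1_S(a)(Q_n-Q_{n+1})\|^2$.

The case $\zeta=\Omega$, together with theorem \ref{law}, shows that $\mu$ is absolutely continuous. Let $\lambda$ be the Lebesgue measure on the set $G\subset[-2\alpha,2\alpha]$ where its density is positive. Since $1_S(a)=1_{S\cap G}(a)$, we can replace $|S|$ by $\lambda(S)$.
\end{proof}

\section{Words in creation operators}

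This section contains the main computation. We fix unit vectors $e,e'\in{\mathbb R}^N$, and we write $U,P_K$ and $U',P_K'$ for the corresponding operators on ${\mathcal F}$. A sequence is called exponentially small if it is $O(\rho^K)$ for some $\rho<1$. Negative powers of an isometry stand for powers of its adjoint.

\begin{definition}
An operator $T\in B({\mathcal F})$ is negligible if $\|P_KTP_K'\|$ is exponentially small. We denote by ${\mathcal X}$ the quotient of the vector space $B({\mathcal F})$ by the negligible operators, and by $[T]$ the class of $T$.
\end{definition}

We have $P_KU=UP_{K-1}$, $P_KU^*=U^*P_{K+1}$ and $P_KUU^*=P_K$ for $K\geq 1$, and likewise for $U'$. So the formulae
$$L[T]=[UT],\qquad R[T]=[TU']$$
define commuting invertible maps on ${\mathcal X}$, whose inverses are given by multiplication by $U^*$ and $U'^*$. We put $\theta=LR^{-1}$.

\begin{lemma}\label{contract}
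If $|c|<1$ and $m\geq 1$, then $1-c\,\theta^m$ is injective on ${\mathcal X}$.
\end{lemma}

\begin{proof}
Assume that $T-c\,U^mTU'^{*m}$ is negligible. The numbers $t_K=\|P_KTP_K'\|$ then satisfy $t_K\leq|c|\,t_{K-m}+O(\rho^K)$ with $\rho<1$, so they are exponentially small.
\end{proof}

By a word we mean a product of operators $s_i$ and $s_i^*$, possibly empty.

\begin{lemma}\label{rules}
For any words $T,T_1,T_2$ we have
\begin{align}
[T_1s_i^*s_jT_2]&=\delta_{ij}[T_1T_2]-q\,[T_1s_is_j^*T_2],\label{move}\\
[Ts_i^*]&=\beta^{-1}e_i'\,R^{-1}[T]-q\,R^{-2}[Ts_i],\label{right}\\
[s_iT]&=\beta^{-1}e_i\,L[T]-q\,L^2[s_i^*T].\label{left}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{rel}, the two sides of \eqref{move} differ by the class of $T_1(q-D)s_is_j^*T_2$. By \eqref{qk} the restriction of this operator to degrees at least $K$ has exponentially small norm, so it is negligible.

Write $X\approx Y$ if $\|(X-Y)P_K'\|$ is exponentially small. This relation is preserved by left multiplication by bounded operators, and by right multiplication by $U'^*$. From \eqref{rel} we get $s_i^*s_{e'}\approx e_i'-qs_is_{e'}^*$, and by \eqref{polar} this becomes
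$$\beta s_i^*U'\approx e_i'-q\beta s_iU'^*.$$
We multiply on the right by $\beta^{-1}U'^*$, and use $U'U'^*\approx 1$:
$$s_i^*\approx\beta^{-1}e_i'U'^*-qs_iU'^{*2}.$$
Left multiplication by $T$ gives \eqref{right}. For \eqref{left}, we write the last relation for $e$ instead of $e'$, take adjoints, and multiply on the right by $T$.
\end{proof}

We start with the empty word.

\begin{lemma}\label{empty}
If $e'\neq\pm e$ then $[1]=0$.
\end{lemma}

\begin{proof}
Let $t=\langle e,e'\rangle\in(-1,1)$. We multiply \eqref{right}, with $T=1$, by $e_i$ and sum over $i$:
$$[s_e^*]=\beta^{-1}t\,R^{-1}[1]-q\,R^{-2}[s_e].$$
Taking adjoints in \eqref{polar} gives $[s_e]=\beta L[1]$ and $[s_e^*]=\beta L^{-1}[1]$. We substitute these values and apply $\beta^{-1}L$:
$$\bigl(1-(1+q)t\,\theta+q\,\theta^2\bigr)[1]=0.$$
The operator here is $(1-r_1\theta)(1-r_2\theta)$, where $r_1,r_2$ are the roots of $r^2-(1+q)tr+q$. If the roots are not real, they have modulus $\sqrt q$. If they are real, they lie in $(-1,1)$, because their product is $q$ and the polynomial is positive at $\pm 1$. In both cases lemma \ref{contract} applies.
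\end{proof}

\begin{theorem}\label{words}
Let $T$ be a word.

(1) If $e'=e$, then $T-F(U)$ is negligible for some Laurent polynomial $F$.

(2) If $e'\neq\pm e$, then $T$ is negligible.
\end{theorem}

\begin{proof}
Let ${\mathcal X}_n$ be the span of the classes $L^kR^l[T]$, with $k,l\in{\mathbb Z}$ and $T$ a word of length at most $n$. In case (1) we have $L^kR^l[1]=[U^{k+l}]$. In case (2) we have ${\mathcal X}_0=0$, by lemma \ref{empty}. So in both cases $\theta$ is the identity on ${\mathcal X}_0$, and what we have to prove is that ${\mathcal X}_n={\mathcal X}_0$ for all $n$.

Assume that ${\mathcal X}_{n-1}={\mathcal X}_0$, and write $\equiv$ for congruence modulo this space, which is stable under $L^{\pm 1},R^{\pm 1}$. Let $T$ be a word of length $n$.

Suppose first that $T=s_{i_1}\ldots s_{i_n}$ has no stars. We use \eqref{left} once, then \eqref{move} $n-1$ times, then \eqref{right} once:
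\begin{align*}
[T]&\equiv(-q)\,L^2[s_{i_1}^*s_{i_2}\ldots s_{i_n}]\\
&\equiv(-q)^n\,L^2[s_{i_1}\ldots s_{i_{n-1}}s_{i_n}^*]\\
&\equiv(-q)^{n+1}\,\theta^2[T].
\end{align*}
Thus with $c=(-q)^{n+1}$ the element $Y=(1-c\,\theta^2)[T]$ is in ${\mathcal X}_0$. Since $\theta Y=Y$, the element $[T]-(1-c)^{-1}Y$ is killed by $1-c\,\theta^2$. It is zero by lemma \ref{contract}, so $[T]\in{\mathcal X}_0$.

If $T$ has stars, we move the rightmost one to the end of the word by \eqref{move}, and we remove it by \eqref{right}. This shows that $[T]$ is congruent to a multiple of $R^{-2}[T']$, where $T'$ is a word of length $n$ with one star less. By induction on the number of stars we get $[T]\in{\mathcal X}_0$.
\end{proof}

As a check, take $e=e'=\varepsilon_1$ and $i\neq 1$. The above computation gives
$$[s_i^2]=-\frac{q}{1+q^3}\,[U^2]=-\frac{\beta^2}{N-1}\,[U^2].$$
This agrees with the relation $\sum_is_i^2=0$, which holds because $p_{k+2}(\cap\otimes 1)=0$.

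\section{Compression formula}

We now return to ${\mathcal H}$. Consider two generator subalgebras $A=A_{ef}$ and $A'=A_{e'f'}$, with associated projections $Q_K$ and $Q_K'$. We say that they have different parameters if $({\mathbb R}e,{\mathbb R}f)\neq({\mathbb R}e',{\mathbb R}f')$.

\begin{theorem}\label{compression}
Let $x$ be a polynomial.

(1) The sequence $\|Q_K(x-E(x))Q_K\|$ is exponentially small.

(2) If $A,A'$ have different parameters, then $\|Q_KxQ_K'\|$ is exponentially small.
\end{theorem}

\begin{proof}
We expand $x$ by using \eqref{u}, and we replace each $D^{1/2}$ by $\sqrt q$. By \eqref{qk}, the restriction of the error to degrees at least $K$ has exponentially small norm. What remains is a linear combination of operators $(T_1\otimes T_2)|_{\mathcal H}$, with $T_1,T_2$ words. We have
$$\|Q_K(T_1\otimes T_2)Q_K'\|\leq\|P_K^eT_1P_K^{e'}\|\cdot\|P_K^fT_2P_K^{f'}\|.$$
In case (2), one factor is exponentially small by theorem \ref{words}, and the other is bounded.

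For (1), we may assume by \eqref{Epol} that $E(x)=0$. By theorem \ref{words}, between the projections $Q_K$ we can replace $T_1\otimes T_2$ by an operator $F_1(U_e)\otimes F_2(U_f)$, with exponentially small error. The compression of $U_e^k\otimes U_f^l$ to ${\mathcal H}$ is $W^k$ if $k=l$, and is $0$ otherwise. So there are finitely many scalars $\gamma_m$ such that
$$\Bigl\|Q_K\Bigl(x-\sum_m\gamma_mW^m\Bigr)Q_K\Bigr\|$$
is exponentially small. To find these scalars, it is enough to test on $L^2(A)$:
$$\gamma_m=\lim_{n\to\infty}\langle xW^n\Omega,W^{n+m}\Omega\rangle.$$
The compression of $x$ to $L^2(A)$ is $E(x)=0$, so all the $\gamma_m$ vanish.
\end{proof}

\section{Amenable subalgebras}

We follow here the central state method of \cite{boc}, \cite{oz}, \cite{boh}.

\begin{definition}
Let $B\subset M$ be a von Neumann subalgebra. A central state for $B$ is a state $\varphi$ on $B({\mathcal H})$ which equals $\tau$ on $M$, and satisfies $\varphi(bT)=\varphi(Tb)$ for all $b\in B$ and $T\in B({\mathcal H})$.
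\end{definition}

An amenable subalgebra $B$ has such a state. Indeed, there is a conditional expectation $\Psi:B(L^2(B))\to B$. If $\Pi_B$ is the projection of ${\mathcal H}$ onto $L^2(B)$, we can take $\varphi(T)=\tau(\Psi(\Pi_BT\Pi_B))$.

We use the seminorm $\|T\|_\varphi=\varphi(T^*T)^{1/2}$. It agrees with $\|\cdot\|_2$ on $M$, and it satisfies $\|ST\|_\varphi\leq\|S\|\,\|T\|_\varphi$.

\begin{proposition}\label{support}
If $\varphi$ is a central state for a diffuse von Neumann subalgebra $B_0\subset A$, then $\varphi(Q_K)=1$ for all $K$.
\end{proposition}

\begin{proof}
Put $X=1-Q_K$. Let $Z\subset(-2\alpha,2\alpha)$ be a compact interval, let $z=1_Z(a)$, and let $\delta>0$.

The measure $\lambda$ of proposition \ref{density} defines a normal functional on $A$. As $B_0$ is diffuse, it contains finitely many projections $r_l=1_{S_l}(a)$ with sum $1$, such that $\lambda(S_l)\leq\delta$. That proposition gives $\|Xzr_l\|^2\leq K^2C_Z\delta$. By centrality we get
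$$\varphi(zXz)=\sum_l\varphi(r_lzXzr_l)\leq K^2C_Z\delta\sum_l\varphi(r_l)=K^2C_Z\delta.$$
Since $\delta$ is arbitrary, $\|Xz\|_\varphi=0$. Therefore
$$\|X\|_\varphi\leq\|X(1-z)\|_\varphi\leq(1-\mu(Z))^{1/2}.$$
By theorem \ref{law}, the right-hand side is arbitrarily small for suitable $Z$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\geq 3$, and let $A$ be a generator subalgebra of $L^\infty(O_N^+)$. If $B$ is an amenable von Neumann subalgebra such that $B\cap A$ is diffuse, then $B\subset A$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a central state for $B$, and let $v\in B$ be a unitary. By proposition \ref{support} we have $\varphi(Q_K)=1$, so that
$$\|1-Q_K\|_\varphi=0,\qquad\|Q_Kv\|_\varphi^2=\varphi(v^*Q_Kv)=1.$$
Let $x$ be a polynomial, and put $y=x-E(x)$. The first equality gives
$$\|Q_Ky\|_\varphi=\|Q_KyQ_K\|_\varphi\leq\|Q_KyQ_K\|.$$
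Writing $v=(v-x)+E(x)+y$ in the second one, we get
$$1\leq\|v-x\|_2+\|E(x)\|_2+\|Q_KyQ_K\|.$$
The last term tends to $0$ as $K\to\infty$, by theorem \ref{compression}. We then let $x\to v$ in $L^2(M)$, and we obtain $\|E(v)\|_2\geq 1=\|v\|_2$. Hence $v=E(v)\in A$. Since $B$ is spanned by its unitaries, $B\subset A$.
\end{proof}

\begin{corollary}
For $N\geq 3$, each $W^*(u_{ij})$ is maximal amenable and maximal abelian in $L^\infty(O_N^+)$.
\end{corollary}

\begin{proof}
This algebra is diffuse by theorem \ref{law}, and abelian algebras are amenable.
\end{proof}

\section{Bimodules}

The rate of convergence in theorem \ref{compression} has not been used so far. It gives the following information on the position of the generator subalgebras. We call an $A'$-$A$ bimodule coarse if it embeds in a multiple of $L^2(A')\otimes L^2(A)$.

\begin{theorem}\label{coarse}
Let $A,A'$ be generator subalgebras.

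(1) The $A$-$A$ bimodule $L^2(M)\ominus L^2(A)$ is coarse.

(2) If $A,A'$ have different parameters, the $A'$-$A$ bimodule $L^2(M)$ is coarse.
\end{theorem}

\begin{proof}
In case (1) let $A'=A$, and let $x$ be a polynomial with $E(x)=0$. In case (2) let $x$ be any polynomial. The vectors $x\Omega$ are dense in the bimodule considered, by \eqref{Epol} in case (1). With $a,a'$ the generators of $A,A'$, the bimodule generated by $x\Omega$ is $L^2(\nu)$, where
$$\nu(S'\times S)=\|1_{S'}(a')\,x\,1_S(a)\Omega\|^2.$$
So it is enough to prove that $\nu$ is absolutely continuous with respect to $\mu\otimes\mu$.

Let $\Pi$ be the projection onto $L^2(A)$, and let $d$ be such that $x$ raises degrees by at most $d$. For $K\geq d$ the range of $(1-Q_{K-d})\Pi$ lies in degrees less than $K-d$, so it is killed by $Q_K'x$. Hence
$$\|Q_K'x\Pi\|\leq\|Q_{K-d}'xQ_{K-d}\|,$$
and the sum $c=\sum_K\|Q_K'x\Pi\|$ is finite by theorem \ref{compression}. For $S'$ contained in a compact interval $Z\subset(-2\alpha,2\alpha)$, proposition \ref{density} gives
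$$\|1_{S'}(a')x\Pi\|\leq\sum_K\|1_{S'}(a')(Q_K'-Q_{K+1}')\|\,\|Q_K'x\Pi\|\leq c\sqrt{C_Z\lambda(S')}.$$
Applying this operator to $1_S(a)\Omega$, we get $\nu(S'\times S)\leq c^2C_Z\,\lambda(S')\mu(S)$. Thus $\nu\leq c^2C_Z\,\lambda\otimes\mu$ on $Z\times{\mathbb R}$. The first marginal of $\nu$ is absolutely continuous with respect to $\mu$, so these strips exhaust $\nu$. Since $\lambda$ is equivalent to $\mu$, the result follows.
\end{proof}

\begin{corollary}
The generator subalgebras are singular. Two of them with different parameters are not unitarily conjugate, and none of them is unitarily conjugate to the radial subalgebra.
\end{corollary}

\begin{proof}
Let $v\in M$ be a unitary with $v^*A'v=A$. Then $a'v=vF(a)$ for a bounded Borel function $F$. So the spectral measure of $v\Omega$, for $a'$ acting on the left and $a$ on the right, is carried by a graph. This graph is null for $\mu\otimes\mu$, because $\mu$ has no atoms. Hence $v\Omega$ is orthogonal to every coarse sub-bimodule. By theorem \ref{coarse}, this gives $v\in A$ if $A'=A$, and it is impossible if the parameters are different.

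The automorphisms $u\mapsto g^tug$, with $g\in O(N)$, fix $\sum_iu_{ii}$. If $A_{ef}$ were unitarily conjugate to the radial subalgebra, then so would be all the algebras $A_{ge,gf}$. This contradicts the previous assertion.
\end{proof}

\section{The unitary case}

The quantum group $U_N^+$ is defined by a matrix $v=(v_{ij})$ such that $v$ and $v^t$ are both unitary (\cite{wa}). The natural abelian subalgebras are here those generated by the moduli $|v_{ij}|$.

We use two known results. First, if $z$ is the generator of ${\mathbb Z}$, the formula $v_{ij}=zu_{ij}$ defines a trace-preserving embedding
$$L^\infty(U_N^+)\subset L({\mathbb Z})*M.$$
See \cite{ba2}, or \cite[Theorem 9.2]{bc}. Second, in a tracial free product $M_1*M_2$, an amenable von Neumann subalgebra having diffuse intersection with $M_2$ is contained in $M_2$. See \cite{boh}.

\begin{theorem}
Let $N\geq 3$. Any amenable von Neumann subalgebra of $L^\infty(U_N^+)$ having diffuse intersection with $W^*(|v_{ij}|)$ is contained in $W^*(|v_{ij}|)$. In particular this algebra is maximal amenable.
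\end{theorem}

\begin{proof}
Let $B$ be such a subalgebra. Under the above embedding we have $v_{ij}^*v_{ij}=u_{ij}^2$, so $B\cap W^*(u_{ij})$ is diffuse. The free product result gives $B\subset M$, and theorem \ref{main} then gives $B\subset W^*(u_{ij})$.

The automorphism of $L({\mathbb Z})*M$ given by $z\mapsto -z$ and $u\mapsto -u$ is the identity on $L^\infty(U_N^+)$. So $B$ consists of even functions of $u_{ij}$, and these form the algebra $W^*(u_{ij}^2)=W^*(|v_{ij}|)$. This algebra is diffuse by theorem \ref{law}, which gives the last assertion.
\end{proof}

Our proofs concern the combinations $\sum c_{ij}u_{ij}$ where $c$ is a real matrix of rank one. For a general $c$ we have no analogue of proposition \ref{jacobi}, and we do not know whether the corresponding subalgebra is always maximal amenable.

\end{document}
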